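\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Spectral supersaturation: Bowties in the quadratic range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda(G)$ be the spectral radius of a graph $G$, and let $Y_{n,2,q}$ be the bipartite Tur\'an graph $T_{n,2}$ with $q$ disjoint edges added to a largest part. Li, Feng and Peng conjectured that an $n$-vertex graph with $\lambda(G)\ge\lambda(Y_{n,2,q})$ has at least $\binom q2\lfloor n/2\rfloor$ bowties when $n$ is large. They proved the case $q=2$ for $n\ge 8.8\times10^6$, and Fang, Li and Lin (2026) reached $q\le\delta\sqrt n$. We prove the statement, with uniqueness of the extremal graph, for all $n\ge10^5$ and every $q\ge2$ for which $Y_{n,2,q}$ exists.

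We then go beyond matchings. For an absolute constant $\delta>0$ and all $2\le q\le\delta n^2$, we determine exactly the least number of bowties in an $n$-vertex graph with $\lambda(G)\ge\frac2n(\lfloor n^2/4\rfloor+q)$. Every extremal graph is $T_{n,2}$ with $q$ added edges. Thus the theorem of Kang, Makai and Pikhurko (2020) remains true, in a quadratic range of $q$, when the average degree is replaced by the spectral radius. We also show that the spectral problem and the edge problem have different answers at $q\approx n^2/16$.
\end{abstract}

\section{Introduction}

A supersaturation problem asks how many copies of a graph $F$ are forced once the extremal threshold for $F$ is passed. For triangles, Lov\'asz and Simonovits \cite{LS} extended a result of Rademacher by showing that $\lfloor n^2/4\rfloor+q$ edges force $q\lfloor n/2\rfloor$ triangles whenever $q<n/2$.

The \emph{bowtie} is the union of two triangles with exactly one common vertex. It is a basic example of a non-bipartite graph that is not color-critical, and its Tur\'an number is $\lfloor n^2/4\rfloor+1$ for $n\ge5$; see \cite{EFGG}. Write $T_{n,2}=K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$, and let $B(G)$ be the number of bowties in $G$.

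\begin{theorem}[Kang--Makai--Pikhurko \cite{KMP}]\label{thm-KMP}
There is $\delta>0$ such that if $n\ge1/\delta$ and $2\le q\le\delta n^2$, then every graph that minimizes $B(G)$ among $n$-vertex graphs with $\lfloor n^2/4\rfloor+q$ edges contains $T_{n,2}$.
\end{theorem}

\subsection{Counting cliques via the spectral radius}

The spectral radius $\lambda(G)$ of the adjacency matrix is at least the average degree. So a counting theorem under the hypothesis $\lambda(G)\ge2m/n$ implies the same theorem under the hypothesis $e(G)\ge m$. Spectral counting goes back to Bollob\'as and Nikiforov \cite{BN}, and Ning and Zhai \cite{NZ} found a sharp spectral form of Rademacher's theorem.

For $2q\le\lceil n/2\rceil$, let $Y_{n,2,q}$ be obtained from $T_{n,2}$ by adding $q$ disjoint edges to the part of size $\lceil n/2\rceil$. Li, Feng and Peng \cite{LFP-LS} proved that $\lambda(G)\ge\lambda(Y_{n,2,q})$ forces $q\lfloor n/2\rfloor$ triangles when $q\le\sqrt n/11$. For cliques, the order $\sqrt n$ in results of this kind cannot be improved, because a star raises the spectral radius more than a matching of the same size; see \cite{FLLM,CL,WL}.

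\subsection{Counting bowties via the spectral radius}

The starting point of this paper is the following statement. Li, Feng and Peng \cite{LFP} proved it for $q=2$ and $n\ge8.8\times10^6$, and conjectured it for $q\ge3$.

\begin{conjecture}[Li--Feng--Peng \cite{LFP}]\label{conj}
If $q\ge2$, $n$ is large and $G$ is an $n$-vertex graph with $\lambda(G)\ge\lambda(Y_{n,2,q})$, then $B(G)\ge\binom q2\lfloor n/2\rfloor$, with equality only for $G=Y_{n,2,q}$.
\end{conjecture}

The strongest earlier result that we know of is the following.

\begin{theorem}[Fang--Li--Lin \cite{FLL}]\label{thm-FLL}
There is $\delta>0$ such that Conjecture \ref{conj} holds for all sufficiently large $n$ and all $2\le q\le\delta\sqrt n$.
\end{theorem}

This settles the conjecture for each fixed $q$. However, $Y_{n,2,q}$ exists for $q$ up to about $n/4$, and Theorem \ref{thm-KMP} allows $q$ up to $\delta n^2$. We close both gaps. In particular, the barrier at $\sqrt n$ for cliques does not exist for the bowtie.

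\section{Main results}

Both results concern $n$-vertex graphs $G$ satisfying
\begin{equation}\label{hyp}
\lambda(G)\ge\frac2n\left(\left\lfloor\frac{n^2}4\right\rfloor+q\right)
\end{equation}
for an integer $q\ge2$. This condition follows from $e(G)\ge\lfloor n^2/4\rfloor+q$, and it also follows from $\lambda(G)\ge\lambda(Y_{n,2,q})$.

\subsection{The conjecture in its whole range}

\begin{theorem}\label{thm-A}
Let $n\ge10^5$ and $2\le q\le\frac12\lceil n/2\rceil$. If an $n$-vertex graph $G$ satisfies \eqref{hyp}, then
\[ B(G)\ge\binom q2\left\lfloor\frac n2\right\rfloor, \]
with equality if and only if $G=Y_{n,2,q}$.
\end{theorem}

Theorem \ref{thm-A} contains the bowtie theorem of \cite{LFP} and Theorem \ref{thm-FLL}.

\subsection{A spectral Kang--Makai--Pikhurko theorem}

For a real number $y$ with fractional part $\{y\}$, put
\[ \nu(y)=\{y\}(1-\{y\}),\qquad f(y)=\binom y2+\frac{\nu(y)}2. \]
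So $f$ is the piecewise linear function that agrees with $\binom y2$ at the integers, and its slope is $\lfloor y\rfloor$. With $t=n-s$, define
\[ \Psi(s,b_1,b_2)=t\binom{b_1}2+s\binom{b_2}2+2(n-4)b_1b_2+st(t-2)f\Big(\frac{2b_1}s\Big)+st(s-2)f\Big(\frac{2b_2}t\Big) \]
and
\[ \varphi(n,q)=\min\big\{\Psi(\lceil n/2\rceil,i,q-i): i=0,1,\dots,q\big\}. \]

\begin{theorem}\label{thm-B}
There is $\delta>0$ such that the following holds for $n\ge1/\delta$ and $2\le q\le\delta n^2$. The minimum of $B(G)$ over all $n$-vertex graphs satisfying \eqref{hyp} is exactly $\varphi(n,q)$. Every extremal graph is obtained from $T_{n,2}$ by adding exactly $q$ edges, and its degrees within each part differ by at most one.
\end{theorem}

Hence, for $\lfloor n^2/4\rfloor+2\le m\le\lfloor n^2/4\rfloor+\delta n^2$, the conditions $\lambda(G)\ge2m/n$ and $e(G)\ge m$ force the same number of bowties and have the same extremal graphs. This implies Theorem \ref{thm-KMP}, which our proof does not use. Proposition \ref{prop} shows that some upper bound on $m$ is necessary.

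Since $f(y)=y^2/2+O(y)$ for $y\ge0$, we have $\varphi(n,q)=\frac98q^2n+O(qn^2)$. So for real $d$ with $1\le d\le\delta n$, the least number of bowties in an $n$-vertex graph with $\lambda(G)\ge n/2+d$ is $\frac9{32}d^2n^3+O(dn^3)$.

\subsection{Our approach, organization and notation}

{\bf Our approach.} We start from a maximum cut, using the supersaturation-stability method of \cite{LFP-EFR,LFP}. The proof of Theorem \ref{thm-FLL} uses a first-order expansion of $\lambda(G)$ from \cite{FLLM}, whose error reaches the effect of one edge when $q$ has order $\sqrt n$. We replace it by a second-order bound in terms of the degrees (Lemma \ref{lem-spec}), which stays accurate after $o(n^2)$ changes to a complete bipartite graph. The bound shows that the spectral gain is controlled by the imbalance of the cut and the variance of the degrees. The same variance appears in the number of bowties, with a much larger weight. The count in Lemma \ref{lem-count}, the use of nearly regular triangle-free graphs, and the separate treatment of vertices that miss many cross-edges follow Kang, Makai and Pikhurko \cite{KMP}.

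\medskip\noindent
{\bf Organization.} Section \ref{sec3} contains the common tools. Theorems \ref{thm-A} and \ref{thm-B} are proved in Sections \ref{sec4} and \ref{sec5}, which are independent of each other. Section \ref{sec6} treats denser graphs.

\medskip\noindent
{\bf Notation.} Let $\tau(G)$ be the number of triangles of $G$, and let $\tau(v)$ be the number containing $v$. We fix a maximum cut $V(G)=S\cup T$ and write
\[ s=|S|=\frac n2+a,\qquad t=|T|=\frac n2-a,\qquad a_0=\Big\lceil\frac n2\Big\rceil-\frac n2,\qquad r=a-a_0, \]
where $a\ge0$. So $r$ is a non-negative integer. A \emph{class-edge} is an edge inside $S$ or $T$, and a \emph{missing edge} is a non-adjacent pair between $S$ and $T$. There are $h$ class-edges and $k$ missing edges, of which $h_v$ and $k_v$ contain $v$. Since the cut is maximum, $v$ has at least $h_v$ neighbors in the other part.

In each proof we split the class-edges into two sets $I$ and $J$. Let $w=|J|$. Let $I$ have $b_1$ edges in $S$ and $b_2$ edges in $T$, and let $i_v$ be the degree of $v$ in $I$. Put
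\[ b=b_1+b_2,\qquad j=b-q,\qquad y_1=\frac{2b_1}s,\qquad y_2=\frac{2b_2}t,\qquad x=y_1-y_2. \]
Finally, put $\sigma_1=\frac1s\sum_{v\in S}(i_v-y_1)^2$ and $P_1=\sum_{v\in S}\binom{i_v}2$, and define $\sigma_2,P_2$ in the same way for $T$. Then
\begin{equation}\label{var}
s\sigma_1=2P_1+sy_1(1-y_1),\qquad t\sigma_2=2P_2+ty_2(1-y_2).
\end{equation}

\section{Preliminaries}\label{sec3}

\subsection{The supersaturation-stability}

\begin{lemma}[Bollob\'as--Nikiforov \cite{BN}; see also \cite{NZ}]\label{lem-BN}
Every graph $G$ with spectral radius $\lambda$ satisfies $3\tau(G)\ge\lambda(\lambda^2-e(G))$.
\end{lemma}

Bowties centered at $v$ correspond to pairs of disjoint edges in $N(v)$. Therefore
\begin{equation}\label{link}
\text{any $\ell$ edges inside $N(v)$ give at least $\ell(\ell-2n)/2$ bowties centered at $v$.}
\end{equation}
The averaging step in the next proof is the triangle case of the supersaturation-stability of \cite{BBCLMS}, in the form used in \cite{LFP-EFR,LFP}.

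\begin{lemma}\label{lem-stab}
If $\lambda(G)\ge n/2$ and $\zeta=n+\sqrt{n^2+2B(G)/n}$, then $h\le4\zeta$ and $a^2+k\le6\zeta$.
\end{lemma}

\begin{proof}
By \eqref{link}, $\sum_v(\tau(v)-n)^2\le n^3+2B(G)$. The Cauchy--Schwarz inequality gives $3\tau(G)=\sum_v\tau(v)\le n\zeta$. Lemma \ref{lem-BN} then gives $e(G)\ge n^2/4-2\zeta$. The cut between $N(v)$ and its complement has $\sum_{u\in N(v)}d(u)-2\tau(v)$ edges. Averaging over $v$, we get
\[ e(S,T)\ge\frac{4e(G)^2}{n^2}-2\zeta\ge2e(G)-\frac{n^2}4-2\zeta. \]
Now use $h=e(G)-e(S,T)$ and $a^2+k=n^2/4-e(S,T)$.
\end{proof}

\subsection{A second-order bound on the spectral radius}

For a function $g$ on $V(G)$, let $g^\circ$ be the vector obtained by subtracting from $g$, on each of $S$ and $T$, its mean on that part. Nikiforov \cite{Nik} bounded $\lambda(G)-2e(G)/n$ by the irregularity of the degrees in arbitrary graphs. We need the following bound for graphs close to a complete bipartite graph.

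\begin{lemma}\label{lem-spec}
Suppose that $\lambda=\lambda(G)\ge n/2$ and $\gamma:=\sqrt{2(h+k)}<n/2$, and put $\kappa=(1-2\gamma/n)^{-1}$. Let $\alpha$ and $\beta$ be the means of the degree function $d$ on $S$ and $T$. Then
\[ \frac{n\lambda}2\le e(G)+\kappa\left(\frac{(\alpha-\beta)^2}8+\frac{\|d^\circ\|^2}n\right). \]
\end{lemma}

\begin{proof}
Let $A$ and $K$ be the adjacency matrices of $G$ and of the complete bipartite graph $K_{S,T}$. The operator norm of $A-K$ is at most its Frobenius norm $\gamma$. Consider the orthonormal vectors
\[ \mathbf u=\frac{\mathbf 1}{\sqrt n},\qquad \mathbf v=\frac{\sqrt{t/s}\,\mathbf 1_S-\sqrt{s/t}\,\mathbf 1_T}{\sqrt n}. \]
A non-negative eigenvector for $\lambda$ can be scaled to $\mathbf u+\mathbf z$ with $\mathbf z\perp\mathbf u$. Write $\mathbf z=\xi\mathbf v+\mathbf z'$, where $\mathbf z'$ sums to zero on each part. We have
\[ K\mathbf z'=0,\quad \mathbf v^\top K\mathbf v=-\frac{2st}n,\quad \mathbf v^\top A\mathbf u=\frac{\sqrt{st}}n(\alpha-\beta),\quad \mathbf z'^\top A\mathbf u\le\frac{\|\mathbf z'\|\|d^\circ\|}{\sqrt n}. \]
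Expanding $\lambda\|\mathbf u+\mathbf z\|^2=(\mathbf u+\mathbf z)^\top A(\mathbf u+\mathbf z)$ gives
\begin{align*}
\lambda-\frac{2e(G)}n&\le2\xi\frac{\sqrt{st}}n(\alpha-\beta)-\Big(\lambda+\frac{2st}n-\gamma\Big)\xi^2+\frac{2\|\mathbf z'\|\|d^\circ\|}{\sqrt n}-(\lambda-\gamma)\|\mathbf z'\|^2\\
&\le\frac{st(\alpha-\beta)^2/n^2}{n/2+2st/n-\gamma}+\frac{\|d^\circ\|^2/n}{n/2-\gamma}.
\end{align*}
The first fraction is non-decreasing in $st$, so it is at most $(\alpha-\beta)^2/(4n-4\gamma)$. Multiplying by $n/2$ finishes the proof.
\end{proof}

Note that \eqref{hyp} implies $\lambda(G)>n/2$. We shall use Lemma \ref{lem-spec} in the following form.

\begin{lemma}\label{lem-key}
Suppose that \eqref{hyp} holds and $\gamma<n/2$, and let $\Delta=\max_vh_v$. Then
\[ j\ge a^2-a_0^2+k-w-\kappa\left(\frac{(2a-x+p)^2}8+\frac{s\sigma_1+t\sigma_2+R+4\Delta w+4hk/t}n\right), \]
where $|p|\le(2w+2ak/s)/t$ and $0\le R\le k\min\{s,\,2\max_vk_v\}$.
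\end{lemma}

\begin{proof}
We have $n\lambda/2\ge n^2/4-a_0^2+q$ and $e(G)=n^2/4-a^2-k+b+w$. If $J$ has $w_1$ edges in $S$ and $w_2$ edges in $T$, then $\beta-\alpha=2a-x+p$ with $p=k/s-k/t+2w_2/t-2w_1/s$.

Let $\mathbf h,\mathbf i,\mathbf k$ be the vectors $(h_v),(i_v),(k_v)$, and put $R=\|\mathbf k^\circ\|^2$. Then $d^\circ=\mathbf h^\circ-\mathbf k^\circ$. Non-negative functions satisfy $\langle g_1^\circ,g_2^\circ\rangle\le\langle g_1,g_2\rangle$, so
\[ \|\mathbf h^\circ\|^2-\|\mathbf i^\circ\|^2\le\sum_v(h_v-i_v)(h_v+i_v)\le4\Delta w. \]
Also $-\langle\mathbf h^\circ,\mathbf k^\circ\rangle\le k\big(2e(S)/s+2e(T)/t\big)\le2hk/t$. Hence $\|d^\circ\|^2\le s\sigma_1+t\sigma_2+R+4\Delta w+4hk/t$, and Lemma \ref{lem-spec} gives the inequality.

It remains to bound $R$. Clearly $R\le\sum_vk_v^2\le2k\max_vk_v$. The $s\times t$ indicator matrix of the missing edges has squared Frobenius norm $k$. Project it onto the space of zero-sum matrices with constant rows, and onto the space of zero-sum matrices with constant columns. These spaces are orthogonal, so
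\[ \frac1t\sum_{v\in S}(k_v-k/s)^2+\frac1s\sum_{v\in T}(k_v-k/t)^2\le k. \]
As $t\le s$, we get $R\le sk$.
\end{proof}

\subsection{Computations for extremal graphs}

A graph is \emph{nearly regular} if its degrees differ by at most one. Since the numbers $i_v$ are integers, we have $\sigma_1\ge\nu(y_1)$, with equality if and only if $I$ is nearly regular on $S$. The same holds for $T$.

\begin{lemma}[See \cite{KMP}]\label{lem-count}
We have
\begin{align*}
B(K_{S,T}+I)&\ge t\binom{b_1}2+s\binom{b_2}2+2(n-4)b_1b_2+t(t-2)P_1+s(s-2)P_2\\
&=\Psi(s,b_1,b_2)+\frac{st(t-2)}2\big(\sigma_1-\nu(y_1)\big)+\frac{st(s-2)}2\big(\sigma_2-\nu(y_2)\big),
\end{align*}
with equality if $I$ is triangle-free.
\end{lemma}

\begin{proof}
Count the bowties in which each triangle has exactly one edge of $I$. If $I$ is triangle-free, there are no others. Two disjoint edges in $S$ lie in $t$ such bowties, and two adjacent edges in $S$ lie in $t(t-1)$. The counts for $T$ are symmetric. An edge in $S$ and an edge in $T$ lie in $2(s-2)+2(t-2)$ such bowties. The second line follows from \eqref{var}.
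\end{proof}

\begin{lemma}\label{lem-constr}
If $n$ is large and $q\le n^2/50$, then one can add $q$ edges to $T_{n,2}$ to obtain a graph with exactly $\varphi(n,q)$ bowties.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-count}, it suffices to find a nearly regular triangle-free graph with $N$ vertices and $M$ edges whenever $N$ is large and $M\le N^2/10$. For each integer $g\in(N/3,N/2)$, the pairs $\{v,v+g\}$ form a $2$-factor on $\mathbb Z_N$. These factors are edge-disjoint. Their union is triangle-free, since three numbers in $(N/3,2N/3)$ have sum in $(N,2N)$. One factor is a Hamilton cycle $C$, since one of $(N-1)/2$, $N/2-1$, $N/2-2$ is an integer coprime to $N$.

Write $M=\ell N+M'$ with $0\le M'<N$, and take $\ell$ factors other than $C$. If $M'\le N/2$, add a matching of size $M'$ from $C$. Otherwise add $C$ minus a matching of size $N-M'$.
\end{proof}

\begin{lemma}\label{lem-phi}
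For $n\ge6$, we have $\varphi(n,q)\le4q^2n$, and for every integer $\ell\ge-q$,
\[ \varphi(n,q+\ell)\ge\varphi(n,q)+qn\min\{\ell/3,\,4\ell\}. \]
\end{lemma}

\begin{proof}
It suffices to prove $(i-1)\lfloor n/2\rfloor\le\varphi(n,i)-\varphi(n,i-1)\le4in$ for $i\ge1$. For the lower bound, decrease a positive coordinate of an optimal pair for $i$ by one, and use that $f$ is non-decreasing on $[0,\infty)$. For the upper bound, increase the first coordinate of an optimal pair for $i-1$ by one. The first three terms of $\Psi$ grow by at most $2in$ in total. So does the fourth term, because the slope of $f$ at $y$ is at most $y$.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sec4}

The graph $Y_{n,2,q}$ satisfies \eqref{hyp} and has $\binom q2\lfloor n/2\rfloor$ bowties. Let $G$ satisfy \eqref{hyp} and $B(G)\le\binom q2\lfloor n/2\rfloor$. We must show that $G=Y_{n,2,q}$.

As $q\le(n+1)/4$, we have $B(G)\le n^3/64$. Since $n\ge10^5$, Lemma \ref{lem-stab} gives
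\[ h\le8.1n,\qquad k\le12.1n,\qquad a\le0.011n,\qquad \gamma\le0.021n,\qquad \kappa\le1.05. \]
Let $L=\{v:k_v\ge n/50\}$. Let $J$ consist of the class-edges that meet $L$, and let $I$ consist of the others. Put $P=P_1+P_2$.

\begin{lemma}\label{lem-41}
We have $\Delta\le0.027n$, $w\le0.16k$, $P\le5n/64$ and $y_1,y_2\le1.16$.
\end{lemma}

\begin{proof}
Let $v$ have $c_v\ge h_v$ neighbors in the other part. Then $N(v)$ spans at least $h_vc_v-k$ edges. By \eqref{link},
\[ h_v^2\le h_vc_v\le k+2n+\sqrt{n^3/32}\le0.00071n^2. \]
This bounds $\Delta$. Suppose that $v\in L$ and $h_v>0.08k_v$. Since $c_v>0.08k_v$ and $c_v+k_v\ge0.489n$, we have $c_v\ge0.02n$. As also $k_v\ge0.02n$, we get
\[ h_vc_v>0.08k_vc_v\ge0.08\cdot0.02\cdot0.469n^2>0.00071n^2, \]
a contradiction. Therefore $w\le\sum_{v\in L}h_v\le0.16k$.

The ends of an edge of $I$ have at least $t-2n/50\ge0.449n$ common neighbors in the other part. So two adjacent edges of $I$ are the class-edges of at least $0.449n(0.449n-1)\ge n^2/5$ bowties. This gives $P\le5n/64$. Finally, $i_v\le1+\binom{i_v}2$ gives $y_1,y_2\le1+P/t\le1.16$.
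\end{proof}

\begin{lemma}\label{lem-42}
We have $j\ge0$, and the following hold.
\begin{enumerate}
\item[(a)] If $L=\varnothing$, then $k\le3j/2$. If $L\ne\varnothing$, then $j\ge500$ and $k\le4j$.
\item[(b)] If $j\ge1$, then $r\le2j$.
\item[(c)] If $j=0$ and $r\ge1$, then $x<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We estimate the terms in Lemma \ref{lem-key}. We have $|p|\le0.75k/n$, so
\[ \frac{(2a-x+p)^2}8\le\frac{1.01(2a-x)^2+101p^2}8\le\frac{1.01(2a-x)^2}8+0.001k. \]
By \eqref{var},
\[ s\sigma_1+t\sigma_2=2P+\frac n4-s\Big(y_1-\frac12\Big)^2-t\Big(y_2-\frac12\Big)^2\le(0.407-0.244x^2)n. \]
Moreover $4hk/(tn)\le0.001k$, $4\Delta w/n\le0.018k$ and $R/n\le0.511k$. If $L=\varnothing$, then $w=0$ and $R/n\le0.04k$. Set $\rho=0.95$ if $L=\varnothing$, and $\rho=0.28$ otherwise. We obtain
\begin{equation}\label{eq-Q}
j\ge Q-a_0^2-0.43+\rho k,\quad\text{where }\ Q=a^2-\frac2{15}(2a-x)^2+\frac{x^2}4=\frac{28a^2+32ax+7x^2}{60}.
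\end{equation}
Since $|x|\le1.16$, we have $Q\ge-x^2/28\ge-0.05$. Hence $j\ge\rho k-0.73$. Both $j\ge0$ and (a) follow, because $j$ and $k$ are integers and $k\ge2000$ when $L\ne\varnothing$.

Part (b) is trivial for $r\le2$. If $r\ge3$, then $Q\ge0.78a$, so $j\ge0.78a-0.68\ge r/2$. For (c), if $x\ge0$ and $a\ge a_0+1$, then \eqref{eq-Q} gives $j\ge\frac7{15}(a_0+1)^2-a_0^2-0.43>0$ for both $a_0=0$ and $a_0=1/2$.
\end{proof}

\begin{lemma}\label{lem-43}
We have $B(G)\ge t\binom b2-2kb-tk/2$.
\end{lemma}

\begin{proof}
For each pair $e,e'\in I$, we count the bowties whose class-edges are exactly $e$ and $e'$, and compare the count with $t$.

If $e,e'$ are disjoint and in the same part, the count is at least $t-\sum_{v\in e\cup e'}k_v$. The total deficit of these pairs is at most $b\sum_vi_vk_v\le b(2k+nP/50)$. Here we used $i_v\le1+\binom{i_v}2$, and that $k_v<n/50$ when $i_v>0$.

Let $e,e'$ be in different parts, with at most one missing edge between them. Then each of $e,e'$ has an end adjacent to both ends of the other, so the count is at least $2(0.449n-2)\ge t$. Since $i_v^2\le1+3\binom{i_v}2$, the number of remaining pairs in different parts is at most
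\[ \frac12\sum_{uv\text{ missing}}i_ui_v\le\frac14\sum_vk_vi_v^2\le\frac k2+\frac{3nP}{200}. \]

Each of the $P$ adjacent pairs gives at least $n^2/5$ bowties. Altogether,
\[ B(G)\ge t\binom b2-2kb-\frac{tk}2+P\Big(\frac{n^2}5-t-\frac{bn}{50}-\frac{3nt}{200}\Big). \]
The last bracket is positive because $b\le0.58n$.
\end{proof}

Suppose that $j\ge1$, and put $U=\binom b2-\binom q2=j(b+q-1)/2$. Then $U\ge jq\ge2j$ and $U\ge jb/2$. Lemma \ref{lem-42} gives
\[ k\le\frac{3U}4,\qquad 2kb\le16U\le0.01tU,\qquad r\binom q2\le(q-1)U\le0.52tU. \]
Since $\lfloor n/2\rfloor=t+r$, Lemma \ref{lem-43} yields
\[ B(G)-\binom q2\Big\lfloor\frac n2\Big\rfloor\ge tU(1-0.52-0.01-0.375)>0, \]
a contradiction. Hence $j=0$. Then $k=w=0$, and $G=K_{S,T}+I$ with $b=q$.

If $r\ge1$, then $x<0$, so $b_2\ge1$ and $b_1<2b_2$. Lemma \ref{lem-count} gives
\[ B(G)-\binom q2\Big\lfloor\frac n2\Big\rfloor\ge-r\binom{b_1}2+\binom{b_2}2+nb_1b_2\ge\binom{b_2}2+(n-r)b_1b_2>0, \]
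where the last step uses $b_1+b_2\ge2$. So $r=0$. By the counts in Lemma \ref{lem-count}, every pair of edges of $I$ now contributes at least $\lfloor n/2\rfloor$ bowties. Equality requires the two edges to be disjoint and to lie in the same part, of size $\lceil n/2\rceil$. Thus $G=Y_{n,2,q}$. \hfill$\square$

\section{Proof of Theorem \ref{thm-B}}\label{sec5}

\subsection{An overview of the proof}

A graph obtained from $T_{n,2}$ by adding $q$ edges satisfies \eqref{hyp}. By Lemmas \ref{lem-count} and \ref{lem-constr}, the least number of bowties in such a graph is $\varphi(n,q)$, and equality forces both parts to be nearly regular.

So if the theorem fails for every $\delta>0$, there is a sequence of triples $(n,q,G)$ with $n\to\infty$ and $2\le q=o(n^2)$ such that $G$ satisfies \eqref{hyp},
\[ B(G)\le\varphi(n,q)\le4q^2n, \]
and $G$ is not $T_{n,2}$ with $q$ added edges. Passing to a subsequence, we assume that either $q$ is constant or $q\to\infty$. All asymptotic notation refers to this sequence, and all claims are made for its sufficiently late terms. We reach a contradiction in three steps.
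\begin{enumerate}
\item We choose $J$ so that $I$ has small maximum degree, and so that each edge of $J$ is paid for by bowties or by missing edges (Lemma \ref{lem-clean}).
\item We show that $J$ is empty and that $k$ and $r$ are bounded. Lemma \ref{lem-key} then gives lower bounds on the integer $j$ (Lemmas \ref{lem-bounded} and \ref{lem-integer}).
\item We compare $G$ with balanced configurations and deduce $j=k=r=0$.
\end{enumerate}

\subsection{The approximate structure}

Put $\varepsilon=(q+n)/n^2=o(1)$. Lemma \ref{lem-stab} gives $h,k,a^2=O(\varepsilon n^2)$. So $s,t=(\frac12+o(1))n$ and $\kappa=1+o(1)$. Let
\[ W=\{v:h_v\ge\varepsilon^{1/5}n\},\qquad L=\{v:k_v\ge n/10\},\qquad D=\max\{1,\varepsilon^{-1/5}q/n\}. \]
We put class-edges into $J$ in three rounds. First take those meeting $W$. Next take the remaining ones meeting $L$. Finally, in the graph formed by the class-edges that are left, take all edges meeting a vertex of degree greater than $D$. The remaining class-edges form $I$. Let $w_0$ be the number of edges taken in the first and third rounds. Put
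\[ \sigma=\sigma_1+\sigma_2,\qquad \eta=\sigma-\nu(y_1)-\nu(y_2)\ge0. \]

\begin{lemma}\label{lem-clean}
We have $w=w_0+o(k)$ and $b=O(q)$. For some $\omega\to\infty$, at least $\omega qnw_0$ bowties of $G$ contain an edge of $J$. If $q\to\infty$, then
\begin{equation}\label{eq-main}
\varphi(n,q)\ge\Psi(s,b_1,b_2)+\frac{n^3\eta}{17}+\omega qnw_0-o(qnk).
\end{equation}
\end{lemma}

\begin{proof}
Since $|L|\le20k/n$, the second round takes at most $20\varepsilon^{1/5}k=o(k)$ edges.

For $v\in W$, there are at least $\varepsilon^{2/5}n^2-k\ge\frac12\varepsilon^{2/5}n^2$ edges between $N(v)\cap S$ and $N(v)\cap T$. Since $\varepsilon\ge1/n$, \eqref{link} gives $\Omega(\varepsilon^{4/5}n^4)$ bowties centered at $v$, each using class-edges at $v$. This is $\Omega(\varepsilon^{-1/5}qn)$ bowties per class-edge at $v$.

Suppose that $v$ has degree $\ell>D$ in the third round. The ends of each of these $\ell\ge2$ edges lie outside $L$, so they have at least $n/4$ common neighbors in the other part. Thus $\Omega(\ell^2n^2)$ bowties centered at $v$ use two of these edges. Again this is $\Omega(\varepsilon^{-1/5}qn)$ per edge. Bowties with different centers are different, so we may take $\omega=\Omega(\varepsilon^{-1/5})$.

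Any four vertices outside $L$ in one part have at least $n/20$ common neighbors in the other part. So any two edges of $I$ in the same part are the class-edges of at least $n/20$ bowties. Hence $\binom{b_1}2+\binom{b_2}2\le80q^2$, and $b=O(q)$.

In $K_{S,T}+I$, every vertex lies in $O(Dn)$ triangles, and every edge between $S$ and $T$ lies in at most $2D$ triangles. So such an edge lies in $O(D^2n)$ bowties. If $q\to\infty$, then $D^2\le\max\{1,\varepsilon^{3/5}q\}=o(q)$. Therefore $B(G-J)\ge B(K_{S,T}+I)-o(qnk)$, and \eqref{eq-main} follows from Lemma \ref{lem-count}.
\end{proof}

In Lemma \ref{lem-key} we have $p=O((w+k)/n)$ and $a,x,p=o(n)$. So $(2a-x+p)^2=(2a-x)^2+o(w+k)$, and we obtain
\begin{equation}\label{eq-fine}
j\ge a^2-a_0^2+k-(1+o(1))\left(\frac{(2a-x)^2}8+\frac\sigma2+\frac Rn\right)-O(w_0)-o(k).
\end{equation}
Using $(2a-x)^2/8\le0.6a^2+O(x^2)$, $R\le sk$ and $a\ge r$, we deduce
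\begin{equation}\label{eq-crude}
j\ge\frac{r^2+k}3-O(1+x^2+\sigma+w_0).
\end{equation}

\subsection{Refining the structure}

We first record how $\Psi$ varies. For $y\ge0$ and $\theta=\{y\}$, let
\begin{equation}\label{eq-psi}
\psi(y)=\frac{y^2}4+2f(y)+2y\lfloor y\rfloor=\frac{13}4y^2-(1+2\theta)y+\theta(1-\theta).
\end{equation}
Thus $\psi(y)-y^2/4$ is non-decreasing, and $\psi(y)=\frac{13}4y^2+O(y)$. In the next lemma only, $s=n/2+a$, $b_1$ and $b_2$ are real variables, with $t=n-s$, $y_1=2b_1/s$ and $y_2=2b_2/t$.

\begin{lemma}\label{lem-der}
Let $q\to\infty$, $0\le a=o(n)$ and $0\le b_1,b_2=O(q)$. If $y_1,y_2\notin\mathbb Z$, then
\[ \frac{\partial\Psi}{\partial s}=\frac{n^2}8\big(\psi(y_2)-\psi(y_1)\big)+o\big((a+1)qn\big),\qquad
\frac{\partial\Psi}{\partial b_1}=\frac{n^2}8\big(y_1+4y_2+4\lfloor y_1\rfloor\big)+o(qn). \]
Moreover, all $y_1,y_2\ge0$ with $y_1-y_2\le1.01$ satisfy
\begin{equation}\label{eq-N}
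\psi(y_2)-\psi(y_1)+y_1+4y_2+4\lfloor y_1\rfloor\ge\frac{y_1+y_2}{10}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\begin{align*}
\frac{\partial\Psi}{\partial s}&=\binom{b_2}2-\binom{b_1}2-(2t-2)sf(y_1)+(2s-2)tf(y_2)\\
&\quad+t(t-2)\big(f(y_1)-y_1\lfloor y_1\rfloor\big)-s(s-2)\big(f(y_2)-y_2\lfloor y_2\rfloor\big),\\
\frac{\partial\Psi}{\partial b_1}&=t\Big(b_1-\frac12\Big)+2(n-4)b_2+2t(t-2)\lfloor y_1\rfloor.
\end{align*}
Substitute $b_1=sy_1/2$ and $b_2=ty_2/2$, and use $y_i=O(q/n)$ and $0\le f(y_i)\le y_i^2/2$. The two expressions differ from the stated main terms by $O((a+1)q^2/n+q)$ and $O((a+1)q+n)$, respectively. These errors are as claimed.

Let $N$ be the left side of \eqref{eq-N}, and put $y=y_1+y_2$ and $u=y_1-y_2$. If $u\le0$, then $N\ge y$. If $y_2<y_1<1$, then $\psi(y_i)=y_i^2/4$ and $N\ge3y/4$. Now let $u>0$ and $y_1\ge1$, and put $\theta=\{y_1\}$. Since $y_1\ge1+\theta$, \eqref{eq-psi} gives
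\[ \psi(y_1)-4\lfloor y_1\rfloor=\frac{13}4y_1^2-5y_1+\theta(5-2y_1-\theta)\le\frac{13}4y_1^2-5y_1+\frac34. \]
Also $\psi(y_2)\ge\frac{13}4y_2^2-3y_2$. As $y\ge1$ and $u\le1.01$, we get
\[ N-\frac y{10}\ge(3.4-3.25u)y+2.5u-0.75\ge2.65-0.75u>0.\qedhere \]
\end{proof}

These derivative formulas may be integrated along any line segment in the stated range. Indeed, on a segment each $y_i$ is either strictly monotone or constant. In the first case it is an integer at finitely many points. In the second case the terms containing $\lfloor y_i\rfloor$ cancel in the exact directional derivative.

We return to the parameters of $G$. Put $s_0=\lceil n/2\rceil$ and $t_0=\lfloor n/2\rfloor$, and let
\[ \Lambda=\Psi(s_0,b_1,b_2)-\varphi(n,b)\ge0,\qquad y_1'=\frac{2b_1}{s_0},\qquad y_2'=\frac{2b_2}{t_0},\qquad x'=y_1'-y_2'. \]
Since $b=o(n^2)$, we have $y_i'=y_i+o(r)$. Write $4b/n=2\ell+z$ with an integer $\ell\ge0$ and $-1\le z<1$. Then $y_1'+y_2'=2\ell+z+o(1)$.

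\begin{lemma}\label{lem-split}
We have
\[ \frac{128\Lambda}{n^3}\ge x'^2+8\nu(y_1')+8\nu(y_2')-z^2-8\nu(z)-o(1+x'^2). \]
\end{lemma}

\begin{proof}
Keep $b$ fixed and write $(b_1,b_2)=(b/2+u,b/2-u)$, so that $u=n(x'+o(1))/8$. Apart from its two $\nu$-terms, $\Psi(s_0,b_1,b_2)$ is a quadratic polynomial. The coefficients of $b_1^2$ and $b_2^2$ are $5n/4+O(1)$, the coefficient of $b_1b_2$ is $2n-8$, and the two linear coefficients differ by $O(n)$. So this polynomial equals $c+O(b+n)u+(n/2+O(1))u^2$, where $c$ depends only on $n$ and $b$. The $\nu$-terms have coefficients $(1+o(1))n^3/16$. Hence every split of $b$ satisfies
\[ \Psi(s_0,b_1,b_2)=c+\frac{n^3}{128}\big(x'^2+8\nu(y_1')+8\nu(y_2')+o(1+x'^2)\big). \]
The split with second coordinate $\min\{b,\lfloor\ell t_0/2\rfloor\}$ has $y_1'=\ell+z+o(1)$ and $y_2'=\ell+o(1)$. As $\nu$ is $1$-periodic and $1$-Lipschitz, this split shows that $\varphi(n,b)\le c+\frac{n^3}{128}(z^2+8\nu(z)+o(1))$.
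\end{proof}

\begin{lemma}\label{lem-bounded}
We have $J=\varnothing$ and $r,k=O(1)$. Moreover, $|x|\le1+o(1)$ and $x^2+4\sigma\le\frac43+o(1)$.
\end{lemma}

\begin{proof}
If $q$ is constant, then $\omega qnw_0\le4q^2n$ gives $w_0=0$, and $b=O(1)$ gives $x,\sigma=o(1)$. Now \eqref{eq-crude} gives $r,k=O(1)$. So $L=\varnothing$ and $J=\varnothing$.

Let $q\to\infty$. Move the first argument of $\Psi$ from $s$ to $s_0$, keeping $b_1,b_2$ fixed. Along this segment of length $r$ we have $|y_1-y_2|\le|x|+o(r)$, and so
\[ |\psi(y_1)-\psi(y_2)|=O(q/n)\big(|x|+1+o(r)\big). \]
Lemma \ref{lem-der} gives
\[ \Psi(s,b_1,b_2)\ge\varphi(n,b)+\Lambda-O\big(qnr(|x|+1)\big)-o(qnr^2). \]
By Lemma \ref{lem-phi} and \eqref{eq-crude},
\[ \frac{\varphi(n,b)-\varphi(n,q)}{qn}\ge\frac{r^2+k}9-O(1+x^2+\sigma+w_0). \]
Put $\Xi=(\Lambda+n^3\eta)/(qn)\ge0$. Substitute the last two bounds into \eqref{eq-main}, and use $O(r(|x|+1))\le r^2/20+O(1+x^2)$. Since $\omega\to\infty$, we get
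\[ \frac{r^2+k+\Xi+\omega w_0}{20}\le O(1+x^2+\sigma). \]
On the other hand, $\sigma\le\frac12+\eta$, and Lemma \ref{lem-split} gives $x^2=O(1+\Lambda/n^3)+o(r^2)$. As $qn=o(n^3)$, it follows that $1+x^2+\sigma=O(1)+o(\Xi+r^2)$. Therefore
\[ r^2+k+\Xi+\omega w_0=O(1). \]
So $w_0=0$ and $L=\varnothing$, which gives $J=\varnothing$. Also $\Lambda=o(n^3)$, $\eta=o(1)$, $x=O(1)$ and $y_i'=y_i+o(1)$. Lemma \ref{lem-split} now reads
\[ x^2+8\sigma\le z^2+8\nu(z)+o(1). \]
The function $\nu$ is subadditive: for $\theta,\theta'\in[0,1)$, the quantity $\nu(\theta)+\nu(\theta')-\nu(\theta+\theta')$ equals $2\theta\theta'$ or $2(1-\theta)(1-\theta')$. Hence $\sigma\ge\nu(z)-o(1)$. It follows that $x^2\le z^2+o(1)\le1+o(1)$ and
\[ x^2+4\sigma\le z^2+4\nu(z)+o(1)=4|z|-3z^2+o(1)\le\frac43+o(1).\qedhere \]
\end{proof}

\begin{lemma}\label{lem-integer}
We have $j\ge k$. If $x\ge-1/2$, then $j\ge k+r$.
\end{lemma}

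\begin{proof}
Since $R\le2k^2=O(1)$, Lemma \ref{lem-bounded} and \eqref{eq-fine} give
\[ j-k\ge\frac{a(a+x)}2-a_0^2-\frac{x^2+4\sigma}8-o(1)\ge\frac{a(a+x)}2-a_0^2-\frac16-o(1). \]
As $a(a+x)/2\ge-x^2/8$, the right side is at least $-\frac18-\frac14-\frac16-o(1)>-1$. So $j\ge k$. If $x\ge-1/2$, then up to $o(1)$ the right side exceeds $r-1$ by at least
\[ \frac{r^2}2-\frac{5r}4+\frac56\quad(n\text{ even}),\qquad\frac{r^2}2-\frac{3r}4+\frac7{12}\quad(n\text{ odd}). \]
Both polynomials are greater than $1/20$ for all $r$. So the integer $j-k$ is at least $r$.
\end{proof}

\subsection{Completing the proof}

It suffices to prove $j=r=0$. Indeed, Lemma \ref{lem-integer} then gives $k=0$. Since $J=\varnothing$, the graph $G$ is $T_{n,2}$ with $q$ added edges, contrary to our assumption.

\medskip
{\bf Case 1.} $q$ is constant.

Here $D=1$, so $I$ is a matching of bounded size. Also $x=o(1)$, so $j\ge k+r$. In $K_{S,T}+I$, an edge $uv$ between $S$ and $T$ lies in $O(1)$ bowties whose two class-edges are in the same part. It lies in at most $n+O(1)$ of the other bowties: at most $n-4$ in which the class-edges cover both $u$ and $v$, and $O(1)$ further ones. Hence
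\[ B(G)\ge\frac n2\left(\binom{b_1}2+\binom{b_2}2\right)+n\max\{2b_1b_2-k,0\}-O(1). \]
On the other hand, $B(G)\le\Psi(s_0,q,0)\le\frac n2\binom q2$. Note that $\binom b2\ge\binom q2+2j$. If $b_1b_2\ge1$, then
\[ \binom q2\ge\binom b2+3b_1b_2-2k\ge\binom q2+3, \]
which is impossible. So $b_1b_2=0$ and $\binom b2\le\binom q2$. Thus $j=0$, and then $r=0$.

\medskip
{\bf Case 2.} $q\to\infty$.

By \eqref{eq-main} and Lemma \ref{lem-bounded},
\begin{equation}\label{eq-last}
\Psi(s,b_1,b_2)\le\varphi(n,q)+o(qn).
\end{equation}
The two segments used below have bounded length, so $y_1$ and $y_2$ change by $o(1)$ along them. Since $b\ge q$, we also have $\frac{n^2}8(y_1+y_2)\ge(\frac12-o(1))qn$ along them.

\smallskip
{\bf Subcase 2.1.} $b_1\le b_2$.

Consider the segment $(s-\xi,b_1,b_2)$ with $0\le\xi\le r$. On it, $y_1\le y_2$ and hence $\psi(y_2)-\psi(y_1)\ge(y_2^2-y_1^2)/4$. Lemmas \ref{lem-der} and \ref{lem-phi} give
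\[ \Psi(s,b_1,b_2)\ge\varphi(n,b)+\Big(\frac{r|x|}8-o(1)\Big)qn\ge\varphi(n,q)+\Big(\frac j3+\frac{r|x|}8-o(1)\Big)qn. \]
By \eqref{eq-last}, we get $j=0$ and $r|x|=o(1)$. If $r\ge1$, then $x\ge-1/2$, and Lemma \ref{lem-integer} gives $j\ge1$. So $r=0$.

\smallskip
{\bf Subcase 2.2.} $b_1>b_2$.

Now $x\ge2b_2(1/s-1/t)=-o(1)$, so $j\ge r$. Also $b_1>q/2\ge r$. Consider the segment $(s-\xi,b_1-\xi,b_2)$ with $0\le\xi\le r$. On it, $y_1-y_2\le1.01$. By Lemma \ref{lem-der} and \eqref{eq-N}, the function $\Psi$ decreases along the segment at rate at least $qn/21$. With Lemma \ref{lem-phi}, this gives
\[ \Psi(s,b_1,b_2)\ge\varphi(n,b-r)+\frac{rqn}{21}\ge\varphi(n,q)+\Big(\frac{j-r}3+\frac r{21}\Big)qn. \]
By \eqref{eq-last}, we get $j=r=0$. This completes the proof of Theorem \ref{thm-B}. \hfill$\square$

\section{Concluding remarks}\label{sec6}

In view of Theorem \ref{thm-B}, one may hope that $\lambda(G)\ge2m/n$ forces as many bowties as $e(G)\ge m$ for every $m$. This is false. We use a theorem of Lo \cite{Lo}: if $1/3\le\beta<1/2$, then an $n$-vertex graph with minimum degree $(1-\beta)n$ has at least $\frac12\beta(1-\beta)(1-2\beta)n^3$ triangles.

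\begin{proposition}\label{prop}
For large $n$ and $m=\lceil5n^2/16\rceil$, some $n$-vertex graph $G$ with $\lambda(G)\ge2m/n$ has fewer bowties than every $n$-vertex graph with $m$ edges.
\end{proposition}

\begin{proof}
Every $n$-vertex graph has $\frac12\sum_v\tau(v)^2+O(n^4)$ bowties. Let $H$ minimize the number of bowties among graphs with $n$ vertices and $m$ edges. Join an independent set of size $\lfloor2n/5\rfloor$ to a bipartite graph on the remaining vertices in which all degrees are $(\frac{29}{120}+o(1))n$. The result has $m+o(n^2)$ edges. Adjusting $o(n^2)$ edges changes the number of bowties by $o(n^5)$, so
\[ 2B(H)\le\left(\frac25\Big(\frac{29}{400}\Big)^2+\frac35\Big(\frac{29}{300}\Big)^2+o(1)\right)n^5<0.00771n^5. \]
Suppose that $\lambda(H)<2m/n+1$. Since $\sum_vd(v)^2\le n\lambda(H)^2$, we get $\sum_v(d(v)-2m/n)^2=O(n^2)$. So we can delete $o(n)$ vertices and leave minimum degree $(\frac58+o(1))n$. Lo's theorem gives $\tau(H)\ge(\frac{15}{512}-o(1))n^3$. By the Cauchy--Schwarz inequality,
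\[ 2B(H)\ge\left(\Big(\frac{45}{512}\Big)^2-o(1)\right)n^5>0.00772n^5, \]
a contradiction. Hence $\lambda(H)\ge2m/n+1$. Deleting an edge of a bowtie from $H$ lowers the spectral radius by at most $1$, and gives the required graph $G$.
\end{proof}

Our proof gives no numerical value for $\delta$ in Theorem \ref{thm-B}. By Proposition \ref{prop}, it cannot exceed $1/16$.

\begin{problem}
Determine the supremum of all $\delta$ such that, for large $n$ and all $m\le(\frac14+\delta)n^2$, the conditions $\lambda(G)\ge2m/n$ and $e(G)\ge m$ force the same number of bowties.
\end{problem}

For a spectral threshold strictly between two consecutive values of $2m/n$, Theorem \ref{thm-B} only places the minimum between two consecutive values of $\varphi$. Fang, Li and Lin \cite{FLL} found the exact minimum, namely $\lfloor(n-1)/2\rfloor$, just above the largest spectral radius of a bowtie-free graph. It would be interesting to find it for all such thresholds. We have also not tried to optimize the bound $n\ge10^5$ in Theorem \ref{thm-A}.

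\end{document}
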